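# A short proof of the Li–Peng refinement of the spectral Turán theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Peng determined the largest spectral radius of an $n$-vertex $K_{r+1}$-free graph that is not $r$-partite. We give a short proof of their theorem for all $n$ and $r$, including the case of equality. It uses only the Perron–Frobenius theorem and Rayleigh's principle. It needs no characteristic polynomials and no induction.

## 1. Introduction

Write $A_G$ for the adjacency matrix of a graph $G$, $\lambda(G)$ for its spectral radius, and $T_r(n)$ for the $r$-partite Turán graph. Throughout, $r\ge2$.

For positive integers $b_1,\dots,b_r$ with sum $n-1$, define the $n$-vertex graph $H(b_1,\dots,b_r)$ as follows. Take the complete $r$-partite graph with parts $V_1,\dots,V_r$, where $|V_i|=b_i$. Delete one edge $vw$ with $v\in V_1$ and $w\in V_2$. Then add a vertex $u$ adjacent to $v$, to $w$ and to all of $V_3\cup\dots\cup V_r$.

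If $n>r$ and $t_1\le\dots\le t_r$ are the part sizes of $T_r(n)$, the graph of [4, Definition 1.3] is
$$Y_r(n)=H(t_1,\ t_r-1,\ t_2,\dots,t_{r-1}).$$

**Theorem** (Li and Peng [4, Theorem 1.4]). *Let $G$ be an $n$-vertex $K_{r+1}$-free graph that is not $r$-partite. Then $\lambda(G)\le\lambda(Y_r(n))$, with equality if and only if $G\cong Y_r(n)$.*

### Previous work

The theorem refines the spectral Turán theorem of Guiduli [2] and Nikiforov [6], and is a spectral analogue of Brouwer's edge bound [1]. The case $r=2$ is due to Lin, Ning and Wu [5].

The proof in [4] first reduces to the graphs $H(b_1,\dots,b_r)$ through four rounds of symmetrization and switching. It then optimizes the $b_i$ in four cases. Three of these use the characteristic polynomial of an $(r+3)\times(r+3)$ matrix, sign checks of multivariate polynomials, and induction on $r$.

Wang, Chen and Zhang [10] and O and Wu [7] treat other forbidden graphs for large $n$, but their results covering $K_{r+1}$ invoke the Li–Peng theorem. I know of no other proof of the full statement.

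### What is new

The contribution is a simpler proof of both halves.

* **Structure (Section 2).** One symmetrization and one simultaneous edge switch show that an extremal graph is some $H(b_1,\dots,b_r)$. This works for every $n$, with no stability theorem. The key is to choose $u$ of least Perron weight among the vertices that have a non-adjacent non-twin.
* **Part sizes (Section 3).** Each of $V_1,V_2$ behaves like a part of a complete multipartite graph whose size is larger by some $\delta\in(0,1]$. Together with one identity, this replaces all the polynomial computations.

Several ingredients are borrowed. Symmetrization is due to Zykov [11], and is used in [4, 9] to make $G-u$ $r$-partite. Switching edges away from $u$ appears in Tyomkyn and Uzzell's proof of Brouwer's theorem [9]. It also appears in [10], for large $n$ and with $u$ of minimum Perron weight. The treatment of singleton colour classes follows an idea of Kang and Pikhurko [3]. Identity (3) is a variant of the double-eigenvector technique (see [8]) at a fixed value of $\lambda$, in the same spirit as the comparison of secular functions in [7]. No result from these papers is assumed.

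### Setup

Call an $n$-vertex graph *admissible* if it is $K_{r+1}$-free and not $r$-partite. If $b_1,b_2\ge2$, then $H(b_1,\dots,b_r)$ is admissible. Indeed, $\{u\}\cup V_1\cup V_2$ induces a triangle-free graph containing a $5$-cycle, and this graph is completely joined to a complete $(r-2)$-partite graph.

From now on, $G$ is an admissible graph with the largest spectral radius $\lambda$, and $V$ is its vertex set. Recall that a proper subgraph of a connected graph has smaller spectral radius. So $G$ is connected, since otherwise we could join its components by bridges. Also $\lambda\ge2$, since $G$ contains a cycle.

For a vector $y$ and $S\subseteq V$, write $y(S)=\sum_{s\in S}y_s$. Let $x$ be the positive Perron vector of $G$ with $x(V)=1$. We use Rayleigh's principle in the following form.

> **(R)** If $G'$ is a graph on $V$ with $x^{\mathsf T}A_{G'}x\ge x^{\mathsf T}A_Gx$ and $A_{G'}x\ne A_Gx$, then $\lambda(G')>\lambda$.

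Otherwise $x$ would maximize the Rayleigh quotient of $A_{G'}$ with value $\lambda$, giving $A_{G'}x=\lambda x=A_Gx$.

## 2. The structure of $G$

**Lemma 1.** *$G=H(b_1,\dots,b_r)$ for some $b_1,\dots,b_r$ with $b_1,b_2\ge2$.*

*Proof.* **Step 1: the vertex $u$.** Two vertices are *twins* if they have the same neighbourhood. Call a vertex *irregular* if it is non-adjacent to some vertex that is not its twin. Irregular vertices exist, since otherwise $G$ would be complete multipartite and hence $r$-partite.

Let $u$ be an irregular vertex with $x_u$ least, and let $z$ be a non-adjacent non-twin of $u$. Then $z$ is irregular too, so $x_z\ge x_u$.

Replace the neighbourhood of $u$ by $N(z)$. The new graph is still $K_{r+1}$-free, and the quadratic form at $x$ changes by $2\lambda x_u(x_z-x_u)\ge0$. A vertex of $N(u)\triangle N(z)$ gains or loses exactly one neighbour, so (R) shows that the spectral radius increases. The new graph must therefore be $r$-partite, and hence so is $G-u$.

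Take a proper colouring of $G$ with classes $\{u\},V_1,\dots,V_r$. We may assume that any two twins other than $u$ have the same colour, by giving each set of twins the colour of one of its members. No class is empty, as $G$ is not $r$-partite.

**Step 2: the vertices $v$ and $w$.** Let $S$ be the union of the classes of size one. Then $S$ is a clique, since otherwise two classes could be merged. Every other class contains a vertex adjacent to all of $S$. Otherwise we could eliminate that class by giving each of its vertices the colour of a non-neighbour in $S$.

Choose one such vertex in each class of size at least two. Together with $S$ these are $r+1$ vertices, so two of the chosen vertices are non-adjacent. After relabelling, they are $v\in V_1$ and $w\in V_2$, where $|V_1|,|V_2|\ge2$.

Put $W=(V_1\cup V_2)\setminus\{v,w\}$. Let $H$ be the graph whose edges are all pairs in different classes, except $vw$ and the pairs $ua$ with $a\in W$. This is the admissible graph $H(|V_1|,\dots,|V_r|)$.

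**Step 3: one switch.** By the maximality of $\lambda$, the graph $G+vw$ contains an $(r+1)$-clique $K$. This clique contains $v$ and $w$ and has one vertex in each class. Thus $K\cap W=\varnothing$, and $K\setminus\{v\}$ and $K\setminus\{w\}$ are $r$-cliques of $G$ that avoid $V_1$ and $V_2$ respectively. Since $G$ is $K_{r+1}$-free, every $a\in W$ has a non-neighbour $k(a)\in K$ outside its own class.

Suppose that $u$ has a neighbour in $W$. For every $a\in W\cap N(u)$, replace the edge $au$ by $ak(a)$. The new edges are distinct, because each has exactly one end in $W$. For these $a$ we have $k(a)\ne u$, so the resulting graph $G'$ is a subgraph of $H$.

The non-adjacent vertices $a$ and $k(a)$ have different colours, so they are not twins. Hence $k(a)$ is irregular and $x_{k(a)}\ge x_u$. Therefore
$$x^{\mathsf T}A_{G'}x-x^{\mathsf T}A_Gx=2\sum_{a\in W\cap N(u)}x_a\,(x_{k(a)}-x_u)\ge0 .$$
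The vertex $u$ has lost neighbours and gained none. So (R) gives $\lambda(H)\ge\lambda(G')>\lambda$, a contradiction.

Thus $u$ has no neighbour in $W$. Then $G\subseteq H$, and maximality gives $G=H$. ∎

## 3. The part sizes

Keep $\lambda=\lambda(G)$ fixed. Let $F=H(c_1,\dots,c_r)$ be any graph of our family on $V$ with $c_1,c_2\ge2$. It is admissible, so $\lambda(F)\le\lambda$. Consequently there is a positive vector $y$ with $y(V)\le1$ and
$$(\lambda I+J-A_F)\,y=\mathbf 1, \tag{1}$$
where $J$ is the all-ones matrix and $\mathbf 1$ the all-ones vector. Indeed, if $\lambda(F)=\lambda$, take the Perron vector with sum $1$. If $\lambda(F)<\lambda$, take $y=h/(1+h(V))$, where
$$h=(\lambda I-A_F)^{-1}\mathbf 1=\sum_{k\ge0}\lambda^{-k-1}A_F^k\mathbf 1>0 .$$
Call $y$ the *weight vector* of $F$. The weight vector of $G$ is $x$. At a vertex $s$, equation (1) reads
$$\lambda y_s=y(N_F(s))+1-y(V)=1-y(V\setminus N_F(s)). \tag{2}$$

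Call the vertices other than $u,v,w$ *ordinary*. Every part $V_i$ contains an ordinary vertex. By (2), all its ordinary vertices have the same weight, which we denote by $y_i$.

**Lemma 2.** *Define $\delta_i$ by $1/y_i=\lambda+c_i+\delta_i$. For $i\ge3$ we have $\delta_i=0$. For $i\le 2$ we have $0<\delta_i\le1$, and $\delta_i<1$ if $c_i\ge3$.*

*Proof.* For $i\ge3$, (2) gives $(\lambda+c_i)y_i=1$. For $i=1$ it gives $(\lambda+c_1-1)y_1+y_u+y_v=1$, so
$$\delta_1=(y_u+y_v-y_1)/y_1 .$$
The neighbourhood of an ordinary vertex of $V_1$ is a proper subset of $N_F(u)\cup N_F(v)$. Since $y(V)\le1$, (2) gives $y_1<y_u+y_v$. Hence $\delta_1>0$.

Subtracting instances of (2) gives
$$\lambda(y_1-y_v)=y_w-y_u,\qquad(\lambda+1)(y_w-y_u)=(c_1-1)y_1-y_v .$$
It follows that
$$(\lambda^2+\lambda-1)(y_1-y_v)=(c_1-2)\,y_1 .$$
So $y_v\le y_1$, strictly if $c_1\ge3$, and therefore $y_u\le y_w$. Exchanging the roles of $V_1$ and $V_2$ gives $y_u\le y_v$. Thus $y_u+y_v\le2y_v\le 2y_1$. This shows that $\delta_1\le1$, strictly if $c_1\ge3$. The case $i=2$ is symmetric. ∎

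**Lemma 3.** *For $G=H(b_1,\dots,b_r)$ as in Lemma 1, there are no indices $i,j$ such that*

* *(a) $b_j\ge b_i+2$, or*
* *(b) $b_j=b_i+1\ge3$ and $j\le2<i$.*

*Proof.* Suppose there are. In both cases $b_j\ge3$. Move an ordinary vertex $s$ from $V_j$ to $V_i$. This gives a graph $F$ of our family whose first two parts still have size at least two. Let $y$ be its weight vector.

Only edges at $s$ have changed. Put $P=N_G(s)$ and $Q=N_F(s)$, and note that $x_s=x_j$ and $y_s=y_i$. In $G$, the ordinary vertices of $V_i$ have neighbourhood $Q\cup\{s\}$. In $F$, the ordinary vertices of $V_j\setminus\{s\}$ have neighbourhood $P\cup\{s\}$. So (2) gives
$$x(Q)-x(P)=\lambda(x_i-x_j)-x_j,\qquad y(Q)-y(P)=\lambda(y_i-y_j)+y_i .$$
Multiply equation (1) for $G$ by $y^{\mathsf T}$, multiply equation (1) for $F$ by $x^{\mathsf T}$, and subtract. We obtain
$$\begin{aligned}
y(V)-x(V)&=x^{\mathsf T}(A_F-A_G)\,y\\
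&=x_j\bigl(y(Q)-y(P)\bigr)+y_i\bigl(x(Q)-x(P)\bigr)\\
&=\lambda\,(x_iy_i-x_jy_j).
\end{aligned}\tag{3}$$
Since $y(V)\le1=x(V)$, we have $x_iy_i\le x_jy_j$.

On the other hand, let $\delta_k$ and $\delta'_k$ be the numbers of Lemma 2 for $G$ and $F$ respectively, and put $d=b_j-b_i-1$. Then
$$\frac1{x_j}-\frac1{y_i}=d+\delta_j-\delta_i'>0,\qquad \frac1{y_j}-\frac1{x_i}=d+\delta_j'-\delta_i\ge0 .$$
In case (a) these inequalities hold because $d\ge1$, $\delta_i'<1$ and $\delta_i\le1$. (If $i\le2$, the enlarged part has size at least three.) In case (b) they hold because $d=\delta_i=\delta_i'=0$ and $\delta_j,\delta_j'>0$.

Thus $y_i>x_j$ and $x_i\ge y_j$, so $x_iy_i>x_jy_j$, a contradiction. ∎

## 4. Proof of the theorem

By Lemmas 1 and 3(a), $G=H(b_1,\dots,b_r)$, where $b_1,b_2\ge2$ and the $b_i$ differ by at most one.

**The case $n\ge2r+1$.** All $b_i$ are at least $2$, so Lemma 3(b) shows that $b_1,b_2$ are the two smallest. Thus $(b_1,\dots,b_r)$ is the balanced partition of $n-1$ with its two smallest terms first. This determines $G$ up to isomorphism. The sequence $(t_1,t_r-1,t_2,\dots,t_{r-1})$ has the same description. Hence $G\cong Y_r(n)$, and $Y_r(n)$ is the unique admissible graph of largest spectral radius.

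**The case $n\le2r$.** In this degenerate range $Y_r(n)$ is itself $r$-partite, and we must show that $\lambda<\lambda(Y_r(n))$.

Some part has size one, say $V_3=\{z\}$. So all parts have size at most two, and $b_1=b_2=2$. By Lemma 2,
$$x_1+x_2\ge\frac2{\lambda+3}>\frac1{\lambda+1}=x_z .$$
Delete $uz$ and join $u$ to the two ordinary vertices of $V_1\cup V_2$. The quadratic form at $x$ increases, so the resulting graph $G'$ has $\lambda(G')>\lambda$.

The graph $G'$ is $T_r(n)$, with parts $V_1,V_2,\{u,z\},V_4,\dots,V_r$, minus the edge $vw$. If $n=2r$, then $Y_r(n)=H(2,1,2,\dots,2)\cong G'$. If $n<2r$, then $Y_r(n)=H(1,1,t_2,\dots,t_{r-1})\cong T_r(n)$. In both cases $\lambda<\lambda(G')\le\lambda(Y_r(n))$. ∎

**Remark.** The proof also identifies the true maximizer in the degenerate range. Admissible graphs exist exactly when $n\ge r+3$. For $r+3\le n\le2r$, the unique one of largest spectral radius is the join of $C_5$ and $T_{r-2}(n-5)$.
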